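# The Aberbach–Enescu structure theorem from one monotone sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Aberbach and Enescu on $F$-pure local rings. The key observation is that the normalized splitting numbers, after twisting by one suitable element, form a nondecreasing sequence. That element is a common denominator of a dual basis. The same step proves the stronger results of Tucker and of Blickle, Schwede and Tucker: the splitting ratio exists, and the splitting dimension equals the dimension of the quotient by the splitting prime.

## 1. Introduction

### Notation

Let $(R,\mathfrak m,k)$ be an $F$-finite Noetherian local ring of characteristic $p>0$. Write $q=p^e$ with $e\ge1$, write $p^\alpha=[k:k^p]$, and let $\ell$ denote length. The module $F^e_*M$ is $M$ with $r\in R$ acting as $r^q$. Thus $\ell(F^e_*M)=q^\alpha\ell(M)$.

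We regard $\mathcal C_e=\mathcal C_e(R)=\operatorname{Hom}_R(F^e_*R,R)$ as the set of additive maps $\psi\colon R\to R$ satisfying
$$\psi(r^qx)=r\psi(x).$$
This set is stable under pre- and post-multiplication by elements of $R$, and $\mathcal C_e\circ\mathcal C_f\subseteq\mathcal C_{e+f}$. Over a domain, such maps extend to the fraction field by localization.

The ring $R$ is *$F$-pure* if $\varphi(1)=1$ for some $\varphi\in\mathcal C_1$. It is then reduced, since $\varphi(x^p)=x$. It is *strongly $F$-regular* if every element outside the minimal primes is sent to $1$ by a map in some $\mathcal C_e$.

Let $a_e=a_e(R)$ be the largest rank of a free summand of $F^e_*R$. Define the ideals
$$A_e=\{x\in R:\psi(x)\in\mathfrak m\text{ for all }\psi\in\mathcal C_e\},\qquad P=\bigcap_{e\ge1}A_e .$$
These are the ideals of [AE]. There, $x\in A_e$ means that $x\otimes u=0$ in $F^e_*R\otimes E$, where $u$ generates the socle of the injective hull $E$ of $k$. The definitions agree because the natural isomorphism $F^e_*R\otimes E\cong\operatorname{Hom}_R(\mathcal C_e,E)$ sends $x\otimes u$ to $\psi\mapsto\psi(x)u$.

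For $F$-pure $R$, the *splitting dimension* $\operatorname{sdim}R$ is the largest integer $j$ with $\liminf a_e/q^{j+\alpha}>0$. The *splitting ratios* $r_F^-(R)$ and $r_F^+(R)$ are the lower and upper limits of $a_e/q^{\operatorname{sdim}R+\alpha}$. The *signatures* $s^-(R)$ and $s^+(R)$ are the lower and upper limits of $a_e/q^{\dim R+\alpha}$. Finally, $e_{HK}(R)=\lim \ell(R/\mathfrak m^{[q]})/q^{\dim R}$ is the Hilbert–Kunz multiplicity [Mo].

### The theorem

**Theorem A** ([AE, Theorems 1.1 and 4.8]). *Let $R$ be an $F$-finite, $F$-pure local ring. Then $P$ is prime, and $P=0$ if and only if $R$ is strongly $F$-regular. Put $D=R/P$ and $n=\dim D$.*

1. *$D$ is strongly $F$-regular and $\operatorname{sdim}R\le n$. If $\operatorname{sdim}R=n$, then $r_F^-(R)\le s^-(D)\le1$ and $r_F^+(R)\le s^+(D)\le 1$.*
2. *If $\operatorname{sdim}R=n$, then $r_F^+(R)\le r_F^-(R)\,e_{HK}(D)$. In particular, $r_F^+(R)>0$ if and only if $r_F^-(R)>0$.*
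3. *If $n=1$, then $\operatorname{sdim}R=1$ and $D$ is a discrete valuation ring.*
4. *If $n\le1$, then $r_F^+(R)=r_F^-(R)$.*
5. *$n=\dim R$ if and only if $R$ is strongly $F$-regular. In that case $s^-(R)\le s^+(R)\,e_{HK}(R)$.*
6. *$\operatorname{depth}R\ge\operatorname{sdim}R$.*

### Previous proofs

Aberbach and Enescu prove a flat base change theorem, complete $R$, and present it as a quotient of a regular ring. They then use the criteria of Fedder and Glassbrenner, localization, and a test ideal. They quote (6) from Yao [Y, Lemma 2.2].

The assertions that $P$ is prime and $D$ is strongly $F$-regular now have short formal proofs; see Schwede [S] and [BST, §2]. The substantial part is the growth of $a_e$. Tucker [T] proved that $a_e/q^{n+\alpha}$ converges. Blickle, Schwede and Tucker [BST] proved that the limit is positive. This extended the theorem of Aberbach and Leuschke [AL] and showed that $\operatorname{sdim}R=n$, answering [AE, Question 4.9].

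The simplest treatment I know is that of Polstra and Tucker [PT, §§3–5], which has two separate stages:

- For convergence, they compare consecutive terms up to an error and then sum the errors.
- For positivity, they pass to the completion and use results on complete local rings, such as the Cohen–Gabber theorem or Chevalley's lemma.

Recently, Ajit and Apsley [AA] and Luo and Polstra [LP] obtained lower bounds for the $F$-signature from separable Noether normalizations and Taylor expansions. Their bounds give uniformity in $p$, which is not addressed here.

### What is new

We replace the two stages by a single exact inequality.

**Theorem B.** *In the setting of Theorem A, there is $c\in R\setminus P$ such that the sequence*
$$b_e=\frac{\ell\big(c\cdot(R/A_e)\big)}{q^n}$$
*is nondecreasing and $0\le a_e/q^{n+\alpha}-b_e=O(1/q)$. Consequently*
$$\operatorname{sdim}R=n\qquad\text{and}\qquad r_F^-(R)=r_F^+(R)=\sup_e b_e\in(0,1].$$

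Convergence holds because the sequence is monotone and bounded. Positivity holds because one term is nonzero. The proof uses no completion, Noether normalization, Chevalley lemma, valuations, test ideal theory or presentation over a regular ring. Its only inputs are textbook commutative algebra and a dual basis.

To my knowledge, the monotonicity (Lemma 2) and the resulting proof are new. Two earlier ideas are related. The map $\Phi$ in Lemma 2 is of the kind used in [PT, Lemma 4.1]. The device of an element that reproduces itself under such maps comes from Hochster and Huneke's construction of test elements [HH]. Here one element reproduces itself in every coordinate of $\Phi$, which removes the error term from the comparison of consecutive terms.

The auxiliary arguments in §§2 and 4 are standard. They are written out so that no lemma of [AE] or of its successors is assumed.

## 2. Preliminaries

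We use two consequences of the Hilbert–Samuel polynomial [Ma, §§13–14]. Suppose that $\mathfrak m$ is generated by $\nu\ge1$ elements.

First, $\mathfrak m^{\nu q}\subseteq\mathfrak m^{[q]}$. Hence every finitely generated module $M\neq0$ satisfies
$$\ell(M/\mathfrak m^{[q]}M)=O(q^{\dim M}).\tag{H}$$

Second, let $(D,\mathfrak m,k)$ be an $F$-finite local domain of dimension $n$ with fraction field $K$. Then Kunz's formula [K] holds:
$$[K:K^p]=p^{n+\alpha},\qquad\text{so}\qquad \operatorname{rank}_DF^e_*D=q^{n+\alpha}.\tag{K}$$
To see this, note that
$$\ell(F_*D/\mathfrak m^tF_*D)=p^\alpha\,\ell\big(D/(\mathfrak m^{[p]})^t\big),\qquad \mathfrak m^{p(t+\nu)}\subseteq(\mathfrak m^{[p]})^t\subseteq\mathfrak m^{pt}.$$
Divide the equality by $t^n/n!$ and let $t\to\infty$. The result is $[K:K^p]\,e(D)=p^{n+\alpha}e(D)$, where $e(D)>0$ is the multiplicity of $D$.

Now return to the setting of Theorem A. Directly from the definitions, $\mathfrak m^{[q]}\subseteq A_e$, and
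$$x\notin P\iff\psi(x)=1\text{ for some }e\text{ and some }\psi\in\mathcal C_e.\tag{$*$}$$

**Lemma 1.**

- (a) *$a_e=q^\alpha\ell(R/A_e)$.*
- (b) *Every $\psi\in\mathcal C_f$ satisfies $\psi(A_{e+f})\subseteq A_e$ for all $e$, and hence $\psi(P)\subseteq P$.*
- (c) *$P$ is prime, and $D=R/P$ is strongly $F$-regular.*
- (d) *$a_e(R)\le a_e(D)\le q^{n+\alpha}$.*

*Proof.* (a) Write $F^e_*R=R^{\oplus a_e}\oplus M$. Since $M$ has no nonzero free summand, every linear form maps $M$ into $\mathfrak m$. So $F^e_*A_e=\mathfrak m^{\oplus a_e}\oplus M$, which has colength $a_e$.

(b) If $x\in A_{e+f}$ and $\theta\in\mathcal C_e$, then $\theta(\psi(x))\in\mathfrak m$ because $\theta\psi\in\mathcal C_{e+f}$.

(c) By $F$-purity, $1\notin P$. Given $x,y\notin P$, choose $\psi\in\mathcal C_e$ and $\theta\in\mathcal C_f$ with $\psi(x)=\theta(y)=1$. Then $\theta\psi(y^qx)=\theta(y)=1$. So $y^qx\notin P$, and therefore $xy\notin P$. By (b), every map in every $\mathcal C_e$ descends to $D$. By $(*)$, each nonzero element of $D$ is sent to $1$ by one of these maps.

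(d) By (b), a surjection $F^e_*R\to R^{\oplus a_e}$ descends to a surjection $F^e_*D\to D^{\oplus a_e}$, which splits. The second inequality follows from (K). ∎

## 3. The monotone sequence

**Lemma 2.** *Let $D$ be an $F$-finite local domain of dimension $n$, and let $0\ne\varphi\in\mathcal C_1(D)$. There is a nonzero $c\in D$ such that*
$$\ell\big(c\cdot(D/J)\big)\ \ge\ p^n\,\ell\big(c\cdot(D/I)\big)$$
*for all ideals $I,J$ of finite colength with $\varphi(J)\subseteq I$.*

*Proof.* Let $K$ be the fraction field of $D$. By (K), the $K$-vector space $F_*K$ has dimension $N=p^{n+\alpha}$. The $K$-bilinear form $(x,y)\mapsto\varphi(xy)$ on $F_*K$ is nondegenerate, because $K$ is a field and $\varphi\neq0$.

Choose a basis $u_1,\dots,u_N$ of $F_*K$ lying in $D$. Let $v_1,\dots,v_N\in K$ be the dual basis, and choose $0\ne c\in D$ with $cv_j\in D$ for all $j$. All products here are ordinary products in $K$. Since $p\geq2$, the elements $w_j=c^pv_j$ satisfy
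$$w_j\in cD,\qquad \varphi(u_iw_j)=c\,\delta_{ij}.$$

Since $\varphi(J)\subseteq I$, there is a well-defined $D$-linear map
$$\Phi\colon F_*(D/J)\longrightarrow(D/I)^{\oplus N},\qquad x\longmapsto\big(\varphi(u_1x),\dots,\varphi(u_Nx)\big).$$
It sends $w_j$ to $c$ times the $j$th standard vector. So the image of the submodule $F_*\big(c\cdot(D/J)\big)$ contains $\big(c\cdot(D/I)\big)^{\oplus N}$. Taking lengths gives
$$p^\alpha\,\ell\big(c\cdot(D/J)\big)\ge p^{n+\alpha}\,\ell\big(c\cdot(D/I)\big).\qquad∎$$

**Proof of Theorem B.** Choose $\varphi\in\mathcal C_1(R)$ with $\varphi(1)=1$. It induces a nonzero map on $D=R/P$. Let $c\in R\setminus P$ lift the element given by Lemma 2.

By Lemma 1(b), we may take $J=A_{e+1}/P$ and $I=A_e/P$ in Lemma 2. This gives $b_{e+1}\ge b_e$. Since $c\notin P$, we have $c\notin A_e$ for some $e$, and for that $e$ we have $b_e>0$.

The module $D/cD$ is zero or has dimension less than $n$. So Lemma 1(a) and (H) give
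$$0\le\frac{a_e}{q^{n+\alpha}}-b_e=\frac{\ell\big(R/(A_e+cR)\big)}{q^n}\le\frac{\ell\big(D/(cD+\mathfrak m^{[q]}D)\big)}{q^n}=O(1/q).$$
By Lemma 1(d), $b_e\le1$. Hence $a_e/q^{n+\alpha}$ converges to $\sup_eb_e\in(0,1]$. This shows that $\operatorname{sdim}R=n$ and that both splitting ratios equal this supremum. ∎

## 4. Proof of Theorem A

The ideal $P$ is prime by Lemma 1(c). By Theorem B, $\operatorname{sdim}R=n$ and $r_F^-(R)=r_F^+(R)>0$.

**(1), (2) and (4).** Part (4) is immediate, and (1) follows from Lemma 1(c),(d). For (2) we need only $e_{HK}(D)\ge1$. This holds because $q^\alpha\ell(D/\mathfrak m^{[q]}D)$ is the minimal number of generators of $F^e_*D$, which is at least its rank $q^{n+\alpha}$.

**(3).** It remains to show that $D$ is normal, which we do as in [HH]. Let $x\in\operatorname{Frac}D$ be integral over $D$. Choose $0\neq d\in D$ with $d\,D[x]\subseteq D$, and choose $\psi\in\mathcal C_e(D)$ with $\psi(d)=1$. Then $x=\psi(x^qd)\in D$.

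**(5), and the criterion for $P=0$.** If $P=0$, then $R=D$ is strongly $F$-regular and $n=\dim R$.

Conversely, either of these two conditions makes $P$ a minimal prime. This is clear if $n=\dim R$. If $R$ is strongly $F$-regular, it follows from $(*)$ and prime avoidance. As $R$ is reduced, $R_P$ is then a field, so each $x\in P$ is killed by some $y\notin P$. Choose $\psi\in\mathcal C_e$ with $\psi(y)=1$. Then $x=\psi(x^qy)=0$, so $P=0$.

In this case $s^-(R)=s^+(R)$ by Theorem B, and $e_{HK}(R)\ge1$. So the inequality in (5) holds, and it also holds with $s^-$ and $s^+$ interchanged.

**(6).** Let $t=\operatorname{depth}R$, and let $Z$ be the ideal generated by a maximal regular sequence $z_1,\dots,z_t$ in $\mathfrak m$. For a finitely generated module $M$, let $h(M)=\ell(H^0_{\mathfrak m}(M))$ be the length of its largest submodule of finite length. The function $h$ is additive on direct sums and subadditive on short exact sequences. Also $h(R/Z)>0$, since $R/Z$ has depth zero.

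The module $R/Z^{[q]}$ has a filtration with $q^t$ factors isomorphic to $R/Z$, obtained by filtering by the powers of one $z_i$ at a time. Moreover, $(R/Z)^{\oplus a_e}$ is a direct summand of $F^e_*R/ZF^e_*R=F^e_*(R/Z^{[q]})$. Hence
$$a_e\,h(R/Z)\le q^\alpha h(R/Z^{[q]})\le q^{t+\alpha}h(R/Z).$$
Thus $a_e\le q^{t+\alpha}$, and $\operatorname{sdim}R\le t$. ∎

## 5. Two further consequences

This section is not needed for Theorem A. It shows that Lemma 2 also gives short proofs of two other known results. The first is the general convergence and positivity criterion of Polstra and Tucker [PT, §§4–5].

**Corollary 3.** *Let $(D,\mathfrak m)$, $n$, $\varphi$ and $c$ be as in Lemma 2. Let $I_e\supseteq\mathfrak m^{[q]}$ be ideals with $\varphi(I_{e+1})\subseteq I_e$. Then*
$$\lim_{e\to\infty}\frac{\ell(D/I_e)}{q^n}=\sup_e\frac{\ell\big(c\cdot(D/I_e)\big)}{q^n}<\infty,$$
*and this number is positive if and only if $\bigcap_eI_e=0$.*

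*Proof.* The sequence on the right is nondecreasing by Lemma 2. By (H), it is bounded and differs from the sequence on the left by $O(1/q)$. If $\bigcap I_e=0$, then $c\notin I_e$ for some $e$, so the supremum is positive. If $0\ne x\in\bigcap I_e$, then (H) applied to $D/xD$ shows that the limit is zero. ∎

The second is Polstra's semicontinuity theorem, for $F$-finite domains. The proofs in [P] and [PT] rest on estimates that are uniform over the spectrum. With a monotone sequence, no such estimates are needed.

**Corollary 4.** *For an $F$-finite Noetherian domain $S$, the $F$-signature $Q\mapsto s(S_Q)$ is lower semicontinuous on $\operatorname{Spec}S$.*

*Proof.* Let $K=\operatorname{Frac}S$. Clearing denominators in a nonzero linear form on $F_*K$ gives $0\ne\varphi\in\mathcal C_1(S)$. Construct $u_i$, $v_j$ and $c$ over $S$ as in Lemma 2. The same elements then work for every localization $S_Q$.

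Parts (a) and (b) of Lemma 1 do not use $F$-purity. So Corollary 3 and (K) give
$$s(S_Q)=\sup_e\frac{\rho_e(Q)}{[K:K^p]^e},\qquad\text{where}\quad \rho_e(Q)=\ell_{S_Q}\Big(F^e_*\big(c\cdot(S_Q/A_e(S_Q))\big)\Big).$$

Let $\psi_1,\dots,\psi_g$ generate $\operatorname{Hom}_S(F^e_*S,S)$, and let $y_1,\dots,y_l$ generate $F^e_*S$. The map $(\psi_i)\colon F^e_*S_Q\to\kappa(Q)^{\oplus g}$ has kernel $F^e_*A_e(S_Q)$. Hence $\rho_e(Q)$ is the rank of the matrix $\big(\psi_i(cy_j)\big)$ over the residue field $\kappa(Q)$. This rank is lower semicontinuous in $Q$, and a supremum of lower semicontinuous functions is lower semicontinuous. ∎
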